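\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\bd}{\partial}

\begin{document}
\title{Legendrian ribbons and horizontal slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baader and Ishikawa that the
ribbon of a Legendrian graph in standard contact space is a quasipositive
surface. The graph is cut by horizontal planes, and a shear followed by a
vertical flattening turns the pieces into disks and the cuts into positive
bands. We also derive from a simple count their theorem that Rudolph's
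moves preserve the classical invariants of a quasipositive annulus.
\end{abstract}

\maketitle

\section{Introduction}

A {\it quasipositive diagram} is a surface in $\R^3$ made of disks and
bands. The disks are horizontal rectangles, stacked in a half-space
$x\le M$ with their front edges on the plane $x=M$. The bands lie in
$x\ge M$ and occupy disjoint ranges of $y$, and each joins two disks with
one positive half twist. If the disks are numbered from the top, the
boundary is a closed braid in which a band from the $i$-th disk to the
$j$-th contributes the letter
\[
 \sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}
 (\sigma_i\cdots\sigma_{j-2})^{-1}.
\]
Following L.~Rudolph~\cite{R3}, a surface is {\it quasipositive} if it is
ambient isotopic to such a diagram.

S.~Baader and M.~Ishikawa~\cite[Theorem~2.2]{BI} proved that the ribbon of
any Legendrian graph in standard contact $\R^3$ is quasipositive. Their
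theorem is a basic link between braids and contact topology; see
\cite{IS,KR} for recent uses. Our purpose is to prove it more simply
(Theorem~\ref{main}).

The proof in~\cite{BI} makes the graph trivalent by three kinds of moves,
approximates its front by a rectilinear diagram, and compares the ribbons
in pictures. M.~Prasolov~\cite{P} constructs rectilinear approximations
from local models for cusps, crossings and vertices. K.~Hayden~\cite{H}
extends the theorem to open books, again by rectilinear approximation
followed by a local picture at the vertices. He also reports an independent
proof by Baykur, Etnyre, Hedden, Kawamuro and Van Horn-Morris, which we
have not seen.

The proof below uses no moves of fronts, no approximation and no local
models. We cut the graph into thin horizontal slabs and shear the cutting
levels in the $x$-direction. Seen from above, the part in each slab is
still embedded, so it can be pressed flat. The reason is that, of two
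Legendrian arcs leaving the same point of the front on the same side,
the one with larger $x$ is steeper. This one observation
(Lemma~\ref{slab}) covers crossings, cusps and vertices of any valence.
Three ingredients are borrowed. The normalization $x>0$ is the backslash
position of~\cite{BI}. Placing the disks horizontally, so that positive
bands look like pieces of a ribbon, comes from \cite[Lemma~2.1]{BI}.
Enlarging thin pieces of a surface to full disks is a device of
Rudolph~\cite[\S4]{R3}.

Baader and Ishikawa also showed that the Thurston--Bennequin invariant and
the rotation number of a quasipositive annulus are unchanged by Rudolph's
moves of diagrams, and so answered a question in~\cite{R5}. They check the
possible shapes of the core curve under each move; the result also follows
from Prasolov's classification~\cite{P}. We obtain it from a count along
the boundary (Theorem~\ref{inv}).

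Section~2 contains the proof of the ribbon theorem and of its easy
converse. Section~3 treats annuli.

\section{Legendrian ribbons and quasipositive diagrams}

Let $\alpha=dz+x\,dy$ and $\xi=\ker\alpha$, and let $\pi(x,y,z)=(x,y)$.
Graphs are finite and embedded, and their edges are smooth arcs or circles.
A graph is {\it Legendrian} if its edges are tangent to $\xi$.

\begin{dfn}
A {\it thickening} of a graph $\Gamma\subset\R^3$ is a compact embedded
surface $R$ that contains $\Gamma$ in its interior, deformation retracts
onto $\Gamma$, and is transverse to $\bd_z$ along $\Gamma$. We orient it by
the upward normal along $\Gamma$.
\end{dfn}

A {\it Legendrian ribbon} of a Legendrian graph is tangent to $\xi$ along
the graph. Since $\alpha(\bd_z)=1$, it is a thickening, and this remains
so if the tangency is only approximate near the vertices. No other
property of ribbons will be needed.

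\begin{thm}\label{main}
Every thickening of a Legendrian graph in $(\R^3,\xi)$ is a quasipositive
surface. In particular, every Legendrian ribbon is quasipositive.
\end{thm}

We prepare two lemmas. The first recognizes a quasipositive surface from
above, and involves no contact geometry.

\begin{lemma}\label{flat}
Let $R$ be a thickening of a graph $\Gamma$. Suppose that a plane $x=M$
misses the vertices, is transverse to the edges, and divides $\Gamma$ as
follows.
\begin{itemize}
\item[(1)] The part in $x\le M$ is a disjoint union of trees $T_i$, on
each of which $\pi$ is injective. There are distinct numbers $h_i$ such
that $h_i>h_j$ whenever a point of $T_i$ lies vertically above a point of
$T_j$.
\item[(2)] The part in $x\ge M$ is a union of arcs, called {\rm ears},
with disjoint $y$-ranges. Along each ear $y$ is strictly monotone, and as
$y$ increases the ear runs from some $T_i$ to some $T_j$ with $h_i>h_j$.
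\end{itemize}
Then $R$ is isotopic to the quasipositive diagram with a disk at each
height $h_i$ and one band for each ear, in the same order.
\end{lemma}

\begin{proof}
Shrink $R$ to a thin regular neighborhood of $\Gamma$. It consists of disks
$D_i\supset T_i$ in $x\le M$ and bands around the ears, and $\pi|_R$ is an
immersion. By compactness, $\pi$ embeds each disk and each band, the bands
have disjoint $y$-ranges, and $h_i>h_j$ whenever a point of $D_i$ lies
above a point of $D_j$. After an isotopy of the $xy$-plane preserving
$x\ge M$, each band projects to a half annulus
\[
 (M+r\sin\theta,\ b-r\cos\theta),\qquad
 r_0\le r\le r_1,\quad 0^\circ\le\theta\le 180^\circ.
\]

By (2), there is a smooth function $h$ on $R$ that equals $h_i$ on $D_i$
and is a strictly decreasing function of $\theta$ on each band. Two points
of $R$ with the same projection lie in different disks, so $z$ and $h$
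order them in the same way. Hence
\[
 \bigl(x,\ y,\ (1-t)z+th\bigr),\qquad 0\le t\le1,
\]
is an isotopy of $R$. At its end, $D_i$ lies in the half-plane
$\{x\le M,\ z=h_i\}$, which contains no other point of the surface. Enlarge
$D_i$ within this half-plane to a big rectangle, keeping the feet of the
bands fixed.

Each band is now swept out by a horizontal segment that makes half a turn
as it descends. Translate these segments in the $y$-direction until their
midpoints have $y=b$. This gives the usual half-twisted band. Seen from
$x=+\infty$, its edge $r=r_1$ descends from left to right in front of its
edge $r=r_0$. Both edges are oriented from left to right, so the half twist
is positive.
\end{proof}

The second lemma describes a thin slab of a Legendrian graph. A {\it star}
is a point, its center, together with finitely many otherwise disjoint
arcs issuing from it, its legs.

\begin{lemma}\label{slab}
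Let $\Gamma$ be a Legendrian graph with a thickening $R$. Assume that
$x>0$ on $\Gamma$ and that $y$ is strictly monotone on each edge. For every
$c\in\R$ there is $\ve>0$ such that $W=\Gamma\cap\{|z-c|\le\ve\}$ has the
following properties.
\begin{itemize}
\item[(1)] $W$ is a disjoint union of stars centered at height $c$, and
has no vertex at any other height.
\item[(2)] If $p\ne q$ are points of $W$ with $y(p)=y(q)$ and
$x(p)\le x(q)$, then $x(p)<x(q)$, and either $z(p)=z(q)=c$ or $z(p)$ lies
strictly between $c$ and $z(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $dz=-x\,dy$, the height $z$ is strictly monotone on each edge. So
$\Gamma$ has finitely many points at height $c$, and (1) holds for small
$\ve$. These points have distinct images under $\pi$, and $\pi|_R$ is
injective near each of them. For small $\ve$, therefore, $\pi$ is injective
on $W$, and stars whose centers have different $y$-coordinates have
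disjoint $y$-ranges.

Thus $x(p)<x(q)$, and the stars containing $p$ and $q$ are centered at the
same value $y=y_0$. If $y(p)=y_0$, both points are centers. Otherwise they
lie on two distinct legs, which we write as $x=f_p(y)$ and $x=f_q(y)$ for
$y$ between $y_0$ and $y(p)$. As $\pi$ is injective on $W$, the functions
$f_p$ and $f_q$ never agree for $y\neq y_0$. Hence $0<f_p<f_q$ there, and
(2) follows from
\[
 z(p)-c=-\int_{y_0}^{y(p)}f_p\,dy,\qquad
 z(q)-c=-\int_{y_0}^{y(p)}f_q\,dy. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ be a thickening of a Legendrian graph $\Gamma$. The maps
$(x,\,y+sx,\,z-sx^2/2)$ and $(x+t,\,y,\,z-ty)$ preserve $\alpha$ and
$\bd_z$ and are isotopic to the identity. Using the first, with $s$ a
regular value of $-dy/dx$ on the edges, we arrange that $y$ has finitely
many critical points on $\Gamma$, and we declare them vertices. Using the
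second, we arrange that $0<x<M$ on $\Gamma$ for some $M$. Now
Lemma~\ref{slab} applies.

\smallskip
{\it Slicing.} Cover a compact interval containing $z(\Gamma)$ by a minimal
finite family of the intervals $(c-\ve,c+\ve)$ of Lemma~\ref{slab}, with
centers $c_1<\dots<c_N$. Choose
\[
 a_0<c_1<a_1<c_2<\dots<c_N<a_N,
\]
where $a_0$ and $a_N$ are the ends of their union and each other $a_i$ lies
in the overlap of the $i$-th and $(i+1)$-st intervals. The conclusions of
Lemma~\ref{slab} hold in the {\it slab} $a_{i-1}\le z\le a_i$ with $c=c_i$.

Call the points of $\Gamma$ at the heights $a_i$ {\it cut points}. They are
not vertices, and by Lemma~\ref{slab}(2) those at the same height have
distinct $y$-coordinates. Each plane $y=\text{const}$ meets $\Gamma$ in a
finite set. So if we choose the $a_i$ in turn, avoiding finitely many
values each time, all cut points have distinct $y$-coordinates.

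We may assume that $\bd_x$ is tangent to $R$ along $\Gamma$ near the cut
points. This is automatic for a ribbon, since $\bd_x\in\xi$. In general,
turn $R$ about the edge near each cut point, keeping it transverse to
$\bd_z$.

\smallskip
{\it Shearing.} Fix a smooth function $\beta$ supported in $[-1,1]$ with
$\beta(0)=1$, $\beta'>0$ on $(-1,0)$ and $\beta'<0$ on $(0,1)$. For small
$\delta>0$ put
\[
 \Phi(x,y,z)=\bigl(x+k(z),\,y,\,z\bigr),\qquad
 k(z)=M\sum_{i=1}^{N-1}\beta\Bigl(\frac{z-a_i}{\delta}\Bigr).
\]
This diffeomorphism is isotopic to the identity. Along $\Gamma$ it changes
tangent vectors only near the cut points, and only by multiples of $\bd_x$.
So $\Phi(R)$ is a thickening of $\Phi(\Gamma)$. We check that it satisfies
the hypotheses of Lemma~\ref{flat}.

Parametrize the edge through a cut point by $z$. At the cut point $x+k>M$,
and outside the support of $k$ we have $x+k<M$. Where $x+k=M$, the value of
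$k$ lies in a fixed compact subinterval of $(0,M)$, so $k'$ has size
comparable to $1/\delta$ and dominates $dx/dz$. The sheared edge therefore
crosses the plane $x=M$ transversely, exactly once on each side of the cut
point. This gives one ear for each cut point, and for small $\delta$ the
ears have disjoint $y$-ranges. The part of $\Phi(\Gamma)$ in $x\le M$
consists of the sheared stars with their legs shortened, and each lies in
the interior of one slab.

The projection $\pi$ is injective on the part of $\Phi(\Gamma)$ in any one
slab. Indeed, in the $i$-th slab $k$ does not decrease as $z$ moves away
from $c_i$. So for $p,q$ as in Lemma~\ref{slab}(2) we have
$k(z(p))\le k(z(q))$, and hence
\[
 x(p)+k(z(p))<x(q)+k(z(q)).
\]

Give the stars distinct heights, those of the $i$-th slab in
$(a_{i-1},a_i)$. If one star has a point above a point of another, it
belongs to a higher slab, so condition (1) of Lemma~\ref{flat} holds. Since
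$dz/dy=-x<0$ on $\Gamma$, and $\Phi$ preserves $y$ and $z$, each ear passes
to a lower slab as $y$ increases. So condition (2) holds as well, and
$\Phi(R)$ is quasipositive.
\end{proof}

The converse, which is \cite[Lemma~2.1]{BI}, also follows from
Lemma~\ref{flat}. Given a quasipositive diagram $Q$, replace its disk at
height $h_i$ by a long segment of the line $\{x=0,\ z=h_i\}$. Replace a
band from height $h_i$ down to $h_j$, with $y$-range $[a,b]$, by the arc
\[
 x=A(y-a)(b-y),\qquad z=h_i-\int_a^y x\,dy,\qquad a\le y\le b,
\]
where $A>0$ is chosen so that the arc ends at height $h_j$. The result is
a Legendrian graph $\Gamma_Q$.

\begin{cor}\label{converse}
Every thickening of $\Gamma_Q$, and so every Legendrian ribbon of
$\Gamma_Q$, is isotopic to $Q$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{flat} with a small $M>0$. Each tree is one of the long
segments with short teeth attached, and lies close to its height $h_i$.
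\end{proof}

\section{Quasipositive annuli}

The {\it fence diagram} of $Q$ shows each disk as a horizontal {\it wire}
and each band as a vertical {\it post}. Rudolph's moves~\cite{R5} and their
inverses are the following.
\begin{itemize}
\item An {\it inflation} adds a wire and one post joining it to an old
wire. A {\it deflation} is the inverse move.
\item A {\it slip} exchanges two consecutive posts whose ends lie on four
distinct wires and do not interleave.
\item A {\it slide} replaces one of the subwords
$\sigma_{i,j}\sigma_{j,k}$, $\sigma_{i,k}\sigma_{i,j}$,
$\sigma_{j,k}\sigma_{i,k}$, where $i<j<k$, by another.
\item {\it Twirls} and {\it turns} permute cyclically either the posts or
the wires, each post remaining attached to its two wires.
\end{itemize}
Each move preserves the isotopy class of the surface; see~\cite{R5} or
\cite[Proposition~5.5.6]{R01}.

If $Q$ is an annulus, its fence diagram contains a unique cycle $\gamma$,
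which we orient. The corresponding cycle of $\Gamma_Q$ is a Legendrian
knot, once its corners are rounded. Its front is $\gamma$ with a cusp at
each top-left and each bottom-right corner; this is the reduced, cusped
fence diagram of~\cite{BI}. Let $tb$ and $r$ be the Thurston--Bennequin
invariant and the rotation number of this knot. Thus $tb$ is the linking
number of the knot with its vertical push-off, which equals the writhe of
the front minus the number of right cusps. The number $2r$ is the number
of downward cusps minus the number of upward cusps.

\begin{thm}\label{inv}
None of Rudolph's moves changes $tb$ or $r$ of a quasipositive annulus,
the orientation of the core being carried along.
\end{thm}

We first describe the boundary of an arbitrary quasipositive diagram. Walk
to the right along the wires, take every post that you meet, and on
reaching the right end of a wire restart at its left end. The closed walks
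so obtained are the boundary components. For such a walk $C$ put
\[
 \rho(C)=\#\{\text{restarts}\}-\#\{\text{posts taken upward}\}.
\]

\begin{lemma}\label{walk}
Rudolph's moves preserve $\rho(C)$ for each boundary component $C$.
\end{lemma}

\begin{proof}
A slip or a cyclic permutation of posts changes neither count. An inflation
inserts into one walk a detour with one restart, one ascent and one
descent. In each of the three subwords of a slide, the walks entering on
the wires $i,j,k$ leave on the wires $k,i,j$ after $0,1,1$ ascents
respectively. Finally, if the top wire is moved to the bottom, each visit
to it changes from an ascent followed by a descent to a descent followed
by an ascent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
By Corollary~\ref{converse}, $tb$ is the framing that the annulus induces
on its core. It therefore depends only on the isotopy class of the annulus.

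For $r$, deflate until every wire carries exactly two posts. This changes
neither $\gamma$ nor $\rho$. Let $L$ and $U$ be the numbers of leftward and
upward segments of $\gamma$. One boundary component $C$ takes the posts in
the same order and direction as $\gamma$, and it restarts exactly on those
wires where $\gamma$ runs leftward. So $\rho(C)=L-U$.

The downward cusps are the corners shared by a leftward and a downward
segment. The upward cusps are those shared by an upward and a rightward
segment. If $m$ corners are shared by a leftward and an upward segment,
there are thus $2L-m$ downward cusps and $2U-m$ upward cusps. Hence
$r=L-U=\rho(C)$, and Lemma~\ref{walk} applies.
\end{proof}

This recovers the answer given in~\cite{BI} to Rudolph's question.

\begin{cor}
There are two isotopic quasipositive diagrams that are not related by
Rudolph's moves.
\end{cor}

\begin{proof}
The words $\sigma_{3,4}\sigma_{2,3}\sigma_{1,2}\sigma_{1,4}$ and
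$\sigma_{2,4}\sigma_{1,2}\sigma_{3,4}\sigma_{1,3}$ define annuli whose
cycles have no crossings and three right cusps. Both annuli are unknotted
with framing $-3$, so they are isotopic. But $|L-U|$ is $2$ for the first
and $0$ for the second.
\end{proof}

\end{document}
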